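# Real Nullstellensätze for soft and hard zeros in the free ∗-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** For arbitrary noncommutative matrix polynomials $f$ and $h$, we determine when $\det f(X)=0$ implies $\det h(X)=0$ for all tuples $X$ of hermitian matrices. This happens exactly when $1$ can be derived from $f$ by extracting hermitian squares and cancelling factors of $h$ or $h^*$. The implication is decided at a single matrix size of polynomial magnitude, and it is equivalent to a dimension-free Łojasiewicz inequality. For hard zeros, we prove a Nullstellensatz that contains the Lance–Tapper conjecture and the theorem of Cimprič, Helton, McCullough and Nelson on homogeneous analytic ideals.

## 1. Background and results

Cimprič, Helton, McCullough and Nelson [CHMN2] consider three kinds of real zeros of a noncommutative polynomial: *left* zeros $f(X)v=0$, *soft* zeros $\det f(X)=0$, and *hard* zeros $f(X)=0$. Left zeros have a general real Nullstellensatz [CHMN1, Ne]. We prove the general real Nullstellensatz for soft zeros, and we settle the question on monomial ideals left open in [CHMN2, §3].

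### 1.1 Soft zeros

Let $R=\mathbb C\langle x_1,\dots,x_g\rangle$ with $x_j^*=x_j$. A *point* is a $g$-tuple of hermitian matrices of a common size. For $f\in R^{m\times \ell}$, let
$$Z(f)=\{X \text{ a point}:\ \ker f(X)\ne0\}.$$
This covers $\mathbb C\langle z,z^*\rangle$ through $z_j=x_{2j-1}+ix_{2j}$. It also covers $\mathbb R\langle z,z^*\rangle$ evaluated on real matrices, since $X\oplus\overline X$ is unitarily equivalent to a real tuple.

A square matrix $h$ over $R$ is *full* if $h(X)$ is invertible at some point. An *atom* is a non-invertible square matrix that is not a product of two non-invertible ones. Square matrices $p,p'$ are *stably associated* if $p\oplus I=P(p'\oplus I)Q$ for some $P,Q$ invertible over $R$.

The problem is to characterize the inclusion $Z(f)\subseteq Z(h)$. The best previous results are the following.

- Klep, Pascoe and Volčič [KPV] characterized the linear pencils $f$ with $Z(f)=\emptyset$. This is the case $h=1$.
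- Helton, Klep and Volčič [HKV] solved the analogous problem without involution. With involution, they solved it when $f$ is an analytic atom, and when $f$ is a hermitian atom whose invertible values take two different signatures at some size ("unsignatured"). In both cases the inclusion holds if and only if $f$ or $f^*$ is stably associated to a factor of $h$. The recent paper [IVW] also works under the unsignatured hypothesis.

That criterion fails already for $f=x_1^2+x_2^2$, $h=x_1$. To my knowledge, neither a criterion nor a decision procedure was known for general $f$.

We may assume that $h$ is square, since $Z(h)=Z(h^*h)$. We may assume it is full, since otherwise the inclusion is trivial. Write $h=p_1\cdots p_r$ as a product of atoms and put
$$\mathcal P=\{p_1,p_1^*,\dots,p_r,p_r^*\}.$$
If $h$ is invertible over $R$, put $\mathcal P=\emptyset$.

A *derivation from $f$* starts with $F=f$. Each step *adjoins* a matrix $a$ over $R$, replacing $F$ by $\binom Fa$, according to one of two rules:

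- **(S)** $a^*a=bF+F^*b^*$ for some matrix $b$ over $R$;
- **(C)** $pa=bF$ for some $p\in\mathcal P$ and some matrix $b$ over $R$.

Rule (S) permits adjoining any left multiple $a=cF$, by taking $b=\frac12F^*c^*c$.

Let $|f|$ be the number of columns of $f$ plus the sum of the degrees of all monomials in its entries.

**Theorem A.** *Let $f\in R^{m\times\ell}$ be arbitrary, let $h$ be full, and put $s=|f|$, $d=|h|$. The following are equivalent.*

1. *$Z(f)\subseteq Z(h)$.*
2. *This inclusion holds for points of the single size $n_0=ds^2(1+g+d)^2$.*
3. *Some derivation from $f$, of at most $2(g+1)s+1$ steps, adjoins $I_\ell$.*
4. *Let $\pi:R\to\mathcal B$ be any unital ∗-homomorphism into a complex ∗-algebra in which all elements $1+\sum b_i^*b_i$ and all matrices $\pi(p_i)$ are invertible. Then $\pi(f)$ is left invertible.*
5. *There are constants $c,N$, independent of the matrix size, such that*
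$$\|v\|\le c\,\bigl(1+\|X\|+\|h(X)^{-1}\|\bigr)^N\,\|f(X)v\|$$
*for all points $X\notin Z(h)$ and all vectors $v$.*

*Moreover, a row $q\in R^{1\times \ell}$ can be adjoined in a derivation from $f$ if and only if $q(X)v=0$ whenever $f(X)v=0$ and $X\notin Z(h)$.*

Condition (4) mirrors the classical real Nullstellensatz, which says that $f$ becomes a unit once $h$ and all elements $1+\sum b_i^2$ are inverted. It applies in particular to every unital C∗-algebra.

By (2) and Tarski's theorem, the inclusion is decidable for algebraic coefficients. For square $f$ and $\|X\|\le1$, condition (5) gives the dimension-free Łojasiewicz inequality $\sigma_{\min}(h(X))^N\le c'\sigma_{\min}(f(X))$.

Taking direct sums shows that $\bigcap_{j\le k} Z(f_j)\subseteq Z(h)$ if and only if $Z(f_j)\subseteq Z(h)$ for some $j$ (cf. [HKV, Prop. 2.14]). So Theorem A determines the soft radical, in the sense of [CHMN2, §6], of every finite set.

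*Example.* Let $f=(1+x_1^2)x_2^2(1+x_1^2)+x_3^2$ and $h=x_2$. Rule (S) yields $x_2(1+x_1^2)$, then (C) yields $1+x_1^2$, and then (S) yields $1$.

We also find the exact range of validity of the criterion in [HKV]. It is decided by one semidefinite feasibility problem.

**Corollary B.** *Let $f$ be an atom with linearization $L$ as in (F1) below. The following are equivalent.*

- (a) *For every full $h$, we have $Z(f)\subseteq Z(h)$ if and only if $f$ or $f^*$ is stably associated to an atomic factor of $h$.*
- (b) *There is no constant matrix $D$ such that $DL+L^*D^*$ is a nonzero constant positive semidefinite matrix.*

### 1.2 Hard zeros

Let $\mathbb F\in\{\mathbb R,\mathbb C\}$ and $z=(z_1,\dots,z_g)$. A ∗-ideal $I\subseteq\mathbb F\langle z,z^*\rangle$ has the *Nullstellensatz property* if for every $q\notin I$ there is a tuple $X$ of matrices over $\mathbb F$ with $I(X)=0$ and $q(X)\neq0$. Here $z_j^*$ is evaluated at $X_j^*$.

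No analogue of Theorem A can hold for all ∗-ideals, because inclusion of hard zero sets is undecidable. Indeed, by Malcev's theorem a finitely presented group has a nontrivial finite-dimensional unitary representation exactly when it has a nontrivial finite quotient, and this is undecidable [BW].

The main positive theorem of [CHMN2] is that ∗-ideals generated by homogeneous analytic polynomials have the Nullstellensatz property. (*Analytic* means involving no $z_j^*$.)

A nonempty word is *unshrinkable* if it has no nonempty self-adjoint prefix or suffix. Lance and Tapper [La, Ta] conjectured that a ∗-algebra defined by finitely many relations $w=0$, with $w$ unshrinkable, embeds in a C∗-algebra and even has a separating family of finite-dimensional ∗-representations (see [Po2, §2] for this formulation). Popovych obtained faithful representations by possibly unbounded operators; see [Po1]. The bounded case is recorded as open in [CHMN2, §3].

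Assign to each variable $z_j$ a *colour* $\kappa(z_j)$ from a set of new letters, and put $\kappa(z_j^*)=\kappa(z_j)^*$. Applying $\kappa$ letter by letter to a word gives its *pattern*. A polynomial is *uniform* if all its words have the same pattern.

**Theorem C.** *Let $I$ be a ∗-ideal generated by uniform polynomials with unshrinkable patterns, all but finitely many of which are analytic. Then $I$ has the Nullstellensatz property. Consequently $\mathbb F\langle z,z^*\rangle/I$ has a faithful bounded ∗-representation that is a direct sum of finite-dimensional ones.*

With all colours distinct, this proves the Lance–Tapper conjecture in its strong form. With a single colour, it contains the theorem of [CHMN2].

Neither hypothesis can be dropped.

- For a nonempty word $w$, the relation $ww^*u=0$ forces $w^*u=0$ in every ∗-representation. Yet $w^*u$ has too small a degree to lie in the ∗-ideal generated by $ww^*u$.
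- The words $z_1(z_2^*z_2)^kz_3$, $k\ge2$, are unshrinkable. By Weierstrass approximation, their vanishing on bounded operators forces $z_1z_2^*z_2z_3=0$. This word again has too small a degree to lie in the ideal.

## 2. Pencils

A *pencil* of size $e$ is $L=A_0+\sum_{j\geq 1}A_jx_j$ with $A_j\in M_e(\mathbb C)$. For a subspace $U\subseteq\mathbb C^e$, put $L[U]=\sum_{j\ge0}A_jU$.

Call $L$ *irreducible* if $\dim L[U]\ge\dim U$ for all $U$, with equality only for $U=0$ and $U=\mathbb C^e$. Equivalently, $L\ne0$ and no constant left and right changes of basis make $L$ properly block triangular with square diagonal blocks. Thus $L^*$ is irreducible whenever $L$ is. Every full pencil can be made block triangular with irreducible diagonal blocks.

We use three known facts.

**(F1)** ([Co, Prop. 3.2.9, Thms. 5.8.3 and 5.8.8]; [HKV, §2 and Thm. 2.11].) A full non-invertible matrix is a product of atoms, which are unique up to order and stable association. Every atom is stably associated to an irreducible pencil for which $(A_1\ \cdots\ A_g)$ has full row rank; we call this a *linearization*. Nonconstant irreducible pencils are atoms, and stably associated ones have the same size.

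**(F2)** (Higman's trick.) A square matrix $h$ is stably associated to a pencil of size at most $|h|$. Indeed, at the cost of one new row and column, an entry $a+bc$ can be replaced by $\left(\begin{smallmatrix}a&b\\-c&1\end{smallmatrix}\right)$.

**(F3)** (Cohn; Derksen–Makam [DM, Thm. 1.8]; see [Vo, Prop. 2.4].) Suppose a pencil $M$ of size $e$, in any number of variables, satisfies $\dim M[U]\ge\dim U$ for all $U$. Then for every $k\ge e$, it is invertible at some tuple of complex $k\times k$ matrices.

The next lemma is a variant of Volčič's extension theorem [Vo, §3], as corrected by Jindal, Klep and Volčič [JKV, §3]. We give a direct proof of the quantitative form we need. The use of ampliations and of a variable constant term comes from [Vo].

**Lemma 1.** *Let $W=V\oplus E$ be an orthogonal decomposition of a finite-dimensional Hilbert space, and let $\xi_0:V\to W$ be the inclusion. Let $\xi_1,\dots,\xi_g:V\to W$ be linear maps satisfying*
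$$\langle \xi_jv,v'\rangle=\langle v,\xi_jv'\rangle\qquad(v,v'\in V).\tag{1}$$
*Let $\mathcal L=\mathcal L^*$ be a finite set of irreducible pencils of size at most $d$. Suppose that $L(\xi)=\sum_{j\ge0}A_j\otimes\xi_j$ is injective for each $L\in\mathcal L$, that $\dim E\ge d\dim V$, and that $k\ge d\dim W$.*

*Then the maps $\xi_j\otimes I_k$ $(1\le j\le g)$ extend to operators $X_j$ on $W\otimes\mathbb C^k$, all self-adjoint for a suitable inner product, such that $L(X)$ is invertible for every $L\in\mathcal L$.*

*Proof.* For $0\le j\le g$, let $B_j$ be the self-adjoint operator on $W$ that extends $\xi_j$ and has zero compression to $E$. For operators $Y_0,\dots,Y_g$ on $E\otimes\mathbb C^k$, extended by zero, put
$$G_j=B_j\otimes I_k+Y_j.$$
Fix $L\in\mathcal L$ of size $e$. We claim that $\sum_jA_j\otimes G_j$ is invertible for some $Y$.

This matrix is the value, at $k\times k$ matrices, of a pencil $M$ on $\mathbb C^e\otimes W$. The constant term of $M$ is $M_0=\sum_j A_j\otimes B_j$. Its other coefficients are $A_j\otimes T$, where $0\le j\le g$ and $T$ runs over the matrix units of $\operatorname{End}E$. On $\mathbb C^e\otimes V$, the operators $M_0$ and $M_0^*$ restrict to $L(\xi)$ and $L^*(\xi)$, so both are injective there.

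We verify the hypothesis of (F3). Given $U\subseteq\mathbb C^e\otimes W$, let $U_1\subseteq \mathbb C^e$ be the smallest subspace with
$$U\subseteq(\mathbb C^e\otimes V)\oplus(U_1\otimes E).$$
Then $\sum_T(I\otimes T)U=U_1\otimes E$, so $M[U]\supseteq L[U_1]\otimes E$. There are three cases.

- If $U_1=0$, then $M_0$ is injective on $U$.
- If $L[U_1]=\mathbb C^e$, then $M[U]^\perp\subseteq\mathbb C^e\otimes V$. So $M_0^*$ maps $M[U]^\perp$ injectively into $U^\perp$.
- Otherwise, irreducibility gives $\dim L[U_1]\geq\dim U_1+1$. Hence
$$\dim M[U]\ge\dim U_1\dim E+\dim E\ge \dim U_1\dim E+e\dim V\ge\dim U.$$

In each case $\dim M[U]\ge\dim U$, which proves the claim.

Hermitian tuples $Y$ with $Y_0$ positive definite on $E\otimes\mathbb C^k$ are Zariski dense. So one such tuple works for all $L\in\mathcal L$ at once. Then $G_0=I\oplus Y_0$ is positive definite. The operators $X_j=G_jG_0^{-1}$ extend $\xi_j\otimes I_k$ and are self-adjoint for $\langle G_0^{-1}\cdot,\cdot\rangle$. Finally,
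$$L(X)=\Bigl(\sum_jA_j\otimes G_j\Bigr)(I\otimes G_0^{-1})$$
is invertible. ∎

## 3. Constructing zeros

Let $e_1,\dots,e_\ell$ be the standard rows in $R^{1\times\ell}$. Consider a finite set of rows $we_i$, with $w$ a word, that contains all $e_i$ and is closed under deleting the first letter of $w$. Let $S$ be its span, and put
$$S^+=S+\sum_jx_jS.$$
We say that a matrix is *in* a space of rows if all its rows belong to that space.

Let $\mathcal L=\mathcal L^*$ be a finite set of irreducible pencils. Call a subspace $K\subseteq S^+$ *closed* if it satisfies the following conditions.

- **(K1)** $x_j(K\cap S)\subseteq K$ for all $j$.
- **(K2)** If $a^*a=b^*c+c^*b$ for matrices $a,b$ in $S^+$ and $c$ in $K$, then $a$ is in $K$.
- **(K3)** If $u$ is a matrix in $S$, $L\in\mathcal L$, and $Lu$ is in $K$, then $u$ is in $K$.

**Proposition 2.** *Let $K$ be closed. Let $s,d$ be positive integers bounding $\dim S$ and the sizes of the pencils in $\mathcal L$, respectively. Then there are a point $X$ of size $ds^2(1+g+d)^2$ and a vector $v$ such that $L(X)$ is invertible for all $L\in\mathcal L$, and*
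$$K=\{a\in S^+: a(X)v=0\}.$$

*Proof.* Let $W=S^+/K$, and let $V$ be the image of $S$ in $W$. By (K1), the maps $\xi_j[a]=[x_ja]$ from $V$ to $W$ are well defined. By (K3), each $L(\xi)$ is injective.

We first show that $W$ has an inner product satisfying (1). Let $\mathcal I$ be the real vector space of hermitian forms on $W$ satisfying (1). Suppose $\mathcal I$ contains no positive definite form. By separation and self-duality of the positive semidefinite cone, there are $a_i\in S^+$, not all in $K$, with
$$\sum_i\beta([a_i],[a_i])=0\qquad\text{for all }\beta\in\mathcal I.\tag{2}$$

The matrices $b^*c+c^*b$ in (K2) form a real subspace $J$ of the hermitian part of $R^{\ell\times\ell}$. By (K2), $\sigma=\sum_i a_i^*a_i$ is not in $J$. Choose a real functional $\lambda$ on the hermitian part with $\lambda(J)=0$ and $\lambda(\sigma)=1$, and extend it complex linearly.

For rows $b\in S^+$ and $c\in K$, applying $\lambda(J)=0$ to both $c$ and $ic$ gives $\lambda(b^*c)=\lambda(c^*b)=0$. Thus
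$$\beta([a],[b])=\lambda(b^*a)$$
is a well-defined hermitian form on $W$. It satisfies (1) because $x_j^*=x_j$. Since $\lambda(\sigma)=1$, this contradicts (2).

Fix such an inner product. Since $\dim W\le(g+1)s$, we may add an orthogonal summand so that $\dim W=s(1+g+d)$. Lemma 1 now applies with $k=d\dim W$ and gives a point $X$ of the stated size.

Choose $0\ne\epsilon\in\mathbb C^k$ and put $v=([e_i]\otimes\epsilon)_{i=1}^\ell$. Induction on the length of $w$ gives $w(X)v_i=[we_i]\otimes\epsilon$ for every monomial row $we_i\in S^+$. Hence $a(X)v=[a]\otimes\epsilon$ for all $a\in S^+$. ∎

## 4. Proof of Theorem A

**The rules are sound.** Suppose $F(X)v=0$ and $h(X)$ is invertible. Then $p(X)$ is invertible for every $p\in\mathcal P$, so rule (C) gives $a(X)v=0$. Rule (S) gives
$$\|a(X)v\|^2=2\operatorname{Re}\langle b(X)F(X)v,v\rangle=0.$$

**A short derivation produces a closed subspace.** Let $\mathcal L$ consist of linearizations of the $p_i$ and their adjoints. Let $S$ be spanned by the $e_i$ and the rows $we_i$, where $w$ is a suffix of a word in column $i$ of $f$. Then $\dim S\le s$ and $f$ is in $S$.

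Start with $F=f$, and let $K$ be the span of its rows. We maintain the property that every element of $K$ is a linear combination of rows of $F$. If $K$ is not closed, we enlarge it as follows.

If (K1) or (K2) fails, the missing rows can be adjoined by one application of (S).

If (K3) fails, we have $Lu=bF$ for some $L\in\mathcal L$, with $u$ in $S$ but not in $K$. Choose $p\in\mathcal P$ and invertible $P,Q$ with $p\oplus I=P(L\oplus I)Q$. Write $Q^{-1}\binom u0=\binom{u'}{u''}$. Then
$$\binom{pu'}{u''}=P\binom{bF}{0}.$$
So (C) adjoins $u'$. Now $u$ is a left multiple of $\binom F{u'}$, and (S) adjoins $u$.

Each enlargement of $K$ costs at most two steps, and $\dim S^+\le(g+1)s$. Hence $K$ is closed after at most $2(g+1)s$ steps.

**(1)⇒(3).** Apply Proposition 2 to this $K$, with any bound on the sizes of the pencils. We obtain $X\notin Z(h)$ and $v$ with $f(X)v=0$. By (1), $v=0$. So $K=S^+$, and one more step adjoins $I_\ell$.

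**The final assertion.** One direction is soundness. For the other, enlarge $S$ so that it contains $q$ and run the same construction. The hypothesis gives $q(X)v=0$, so $q\in K$ and $q$ can be adjoined.

**(1)⇔(2).** Only (2)⇒(1) needs proof. By (F2), $h$ is stably associated to a block triangular pencil with irreducible diagonal blocks of size at most $d$. Run the construction with both $\mathcal P$ and $\mathcal L$ replaced by the set of these blocks and their adjoints. They are all invertible at a point $X$ exactly when $h(X)$ is, so the rules remain sound.

Proposition 2 now gives $X\notin Z(h)$ of size $n_0$ with $f(X)v=0$. By (2), $v=0$, so $I_\ell$ can be adjoined. Soundness gives (1).

**(3)⇒(4).** We work over $\mathcal B$ and omit $\pi$.

First, $I+A^*A$ is invertible for every matrix $A$ over $\mathcal B$. Write $A=(c\ \ A')$ with $c$ a column. The corner $1+c^*c$ is invertible, and its Schur complement is $I+A'^*QA'$, where
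$$Q=I-c(1+c^*c)^{-1}c^*=(I+cc^*)^{-1}=Q^*Q+(c^*Q)^*(c^*Q).$$
So the Schur complement has the same form with one column fewer, and induction applies.

The last matrix of the derivation contains $I_\ell$ and is therefore left invertible. It suffices to show, for each step, that $F$ is left invertible if $\binom Fa$ is. This follows once $a$ is shown to be a left multiple of $F$ over $\mathcal B$.

For rule (C), $a=p^{-1}bF$.

For rule (S), let $GF+Ta=I$ and $a^*a=bF+F^*b^*$. Define
$$C=2\,T^*bFT+(I+aT)^*(I-aT).$$
Then
$$C+C^*=2\,T^*a^*aT+2I-2(aT)^*(aT)=2I.$$
So $C=I+iH$ with $H=H^*$. Since $CC^*=C^*C=I+H^*H$, the matrix $C$ is invertible. On the other hand,
$$FTa=(I-FG)F,\qquad (I-aT)a=aGF.$$
Thus $Ca$ is a left multiple of $F$, and hence so is $a$.

**(4)⇒(5).** For $X\notin Z(h)$, put $\rho(X)=1+\|X\|+\|h(X)^{-1}\|$. Let $\mathcal B$ be the ∗-algebra of all functions $b$ that assign to each such point a matrix of the same size and satisfy $\|b(X)\|\le c\rho(X)^N$ for some $c,N$.

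The pointwise inverse of $1+\sum b_i^*b_i$ has norm at most $1$, so it belongs to $\mathcal B$. The entries of
$$p_i^{-1}=p_{i+1}\cdots p_r\,h^{-1}\,p_1\cdots p_{i-1}$$
also belong to $\mathcal B$. By (4), $f$ has a left inverse over $\mathcal B$, which gives (5).

**(5)⇒(1)** is immediate. ∎

## 5. Proof of Corollary B

Let $L$ have size $e$. For an affine matrix $a=a_0+\sum a_jx_j$, write $\hat a=(a_1\ \cdots\ a_g)$. Thus $\hat L$ is surjective.

**(b)⇒(a).** The "if" part of (a) is clear. Suppose $f$ is stably associated to no element of $\mathcal P$. Let $\mathcal L$ consist of linearizations of the $p_i$ and their adjoints. Take $S=\mathbb C^{1\times e}$, and let $K$ be the span of the rows of $L$. Then $K\cap S=0$, so (K1) holds.

For (K2), suppose $a^*a=G^*L+L^*G$ with $a$ and $G$ affine. The quadratic terms give
$$\hat a^*\hat a=\hat G^*\hat L+\hat L^*\hat G.$$
So $\hat a$ vanishes on $\ker\hat L$, and $\hat a=c\hat L$ for a constant $c$. Replacing $a$ by $a-cL$ and adjusting $G$, we may assume that $a$ is constant.

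Now $\hat G^*\hat L+\hat L^*\hat G=0$. Hence $\hat G$ vanishes on $\ker \hat L$, and $\hat G=\Theta\hat L$ with $\Theta^*=-\Theta$. Replacing $G$ by $G-\Theta L$ makes $G$ constant. By (b), $a=0$, which proves (K2).

For (K3), suppose $L'u=u'L$ with $L'\in\mathcal L$ and $u,u'$ constant. Then
$$L[\ker u]\subseteq\ker u',\qquad L'[\operatorname{im}u]\subseteq\operatorname{im}u'.$$
These inclusions force $\operatorname{rank}u=\operatorname{rank}u'$. If $u\ne0$, irreducibility then makes $u$ and $u'$ invertible. So $L'$ is stably associated to $L$, contrary to assumption. Hence $u=0$.

Thus $K$ is closed and $K\ne S^+$. Proposition 2 gives a point of $Z(L)\setminus Z(h)$, and $Z(L)=Z(f)$.

**(a)⇒(b).** Suppose $DL+L^*D^*=a^*a$ with $a\ne0$ constant. At every point of size $n$ we then have $\ker L(X)\subseteq\ker a\otimes\mathbb C^n$. Put $e'=\dim\ker a<e$.

If $e'=0$, then $h=1$ violates (a). Otherwise, the restriction of $L$ to $\ker a$ is an $e\times e'$ matrix of rank $e'$ over the free skew field. It therefore has a full $e'\times e'$ submatrix $h$, and $Z(f)\subseteq Z(h)$. Putting $h$ in block triangular form shows that its atomic factors have linearizations of size less than $e$. By (F1), none is stably associated to $f$ or $f^*$. ∎

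## 6. Proof of Theorem C

We first separate one word from another by induction on length. The induction requires alphabets with two kinds of letters: *free* letters $y\neq y^*$ and *positive* letters $P=P^*$. All alphabets are finite.

An *evaluation* assigns to the letters operators on a nonzero finite-dimensional Hilbert space over $\mathbb F$, respecting adjoints, with positive letters positive definite. Unshrinkable words are defined as before, so they begin and end with free letters. A *subword* is a block of consecutive letters, and in this section $|w|$ denotes the length of a word.

The next lemma uses rapidly increasing weights, as in [Po1] and [CHMN2, §4].

**Lemma 3.** *Let $y,y'$ range over a finite set, and let $m$ range over the words of length at most $2N+1$ in the positive letters. Suppose $\Gamma(y,m,y')\in M_n(\mathbb F)$ satisfy*
$$\Gamma(y,m,y')^*=\Gamma(y',m^*,y),\qquad \Gamma(y,m,y)\succ0\ \text{ whenever } m=m^*.$$
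*Then there are an evaluation of the positive letters on a space $H$ and injections $a_y:\mathbb F^n\to H$ such that $a_y^*\,m\,a_{y'}$ is a positive multiple of $\Gamma(y,m,y')$ whenever $|m|\le N$.*

*Proof.* Multiply each $\Gamma(y,m,y)$ with $m=m^*$ by a scalar $\lambda_{|m|}>0$, to be chosen, and leave the other matrices unchanged. Call the result $\Gamma'$. For $j\le N$, form the hermitian block matrices
$$G^{(j)}=\bigl(\Gamma'(y,m^*m',y')\bigr),\qquad G_P^{(j)}=\bigl(\Gamma'(y,m^*Pm',y')\bigr),$$
indexed by the pairs $(y,m)$ and $(y',m')$ with $|m|,|m'|\le j$.

The matrix $G^{(j)}$ involves only $\lambda_0,\dots,\lambda_{2j}$. The weight $\lambda_{2j}$ occurs exactly in the diagonal blocks with $|m|=j$, where it multiplies positive definite matrices. The same holds for $G_P^{(j)}$ and $\lambda_{2j+1}$. By Schur complements, choosing $\lambda_0,\lambda_1,\dots$ successively large enough makes all these matrices positive definite.

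Give $H=\bigoplus_{y,\,|m|\le N}\mathbb F^n$ the inner product with Gram matrix $G^{(N)}$, and let $\iota_{y,m}$ be the inclusions of the summands. Evaluate $P$ as $(G^{(N)})^{-1}G_P^{(N)}$, which is positive definite for this inner product.

For $|m|<N$, block column $(y,m)$ of $G_P^{(N)}$ equals block column $(y,Pm)$ of $G^{(N)}$. Hence $P\iota_{y,m}=\iota_{y,Pm}$. With $a_y=\iota_{y,1}$ we obtain $a_y^*ma_{y'}=\Gamma'(y,m,y')$ for $|m|\le N$. ∎

**Lemma 4.** *Let $w$ be unshrinkable, and let $u$ be a word containing neither $w$ nor $w^*$ as a subword. Then some evaluation has $w=0$ and $u\ne0$.*

*Proof.* We induct on $|w|$, for all alphabets simultaneously. If $|w|=1$, send $w$ and $w^*$ to $0$ and all other letters to $1$.

Let $|w|\ge2$ and put $N=|u|+|w|$. Introduce a new alphabet with letters $[ymy']$, where $y,y'$ are free letters and $m$ is a possibly empty word in positive letters with $|m|\le2N+1$. Put
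$$[ymy']^*=[y'^*m^*y^*],$$
and declare the self-adjoint new letters to be positive.

Write $w=y_0m_1y_1\cdots m_ky_k$, with the $y_i$ free and the $m_i$ words in positive letters. Here $1\le k<|w|$. Define the *derived word*
$$w'=[y_0m_1y_1]\,[y_1m_2y_2]\cdots[y_{k-1}m_ky_k].$$
Define $u'$ in the same way after deleting the positive letters at both ends of $u$. If $u$ has fewer than two free letters, $u'$ is empty.

A nonempty derived word determines the word it comes from, up to the deleted ends, and the construction commutes with $*$. A nonempty self-adjoint prefix or suffix of $w'$ would therefore give one of $w$. So $w'$ is unshrinkable. Similarly, neither $w'$ nor $w'^*$ is a subword of $u'$. By induction, there is an evaluation $\rho$ of the new alphabet with $\rho(w')=0$ and $\rho(u')\ne0$.

Apply Lemma 3 to $\Gamma(y,m,y')=\rho([y^*my'])$. Extend the resulting evaluation to the free letters by
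$$y\longmapsto a_y\,a_{y^*}^*.$$
This respects adjoints. Since $a_{y^*}^*ma_{y'}$ is a positive multiple of $\rho([ymy'])$, the value of $w$ is a multiple of
$$a_{y_0}\,\rho(w')\,a_{y_k^*}^*=0.$$

If $u$ has no free letter, its value is invertible. Otherwise its value is a positive multiple of $m\,a_y\,\rho(u')\,a_{y'}^*\,m'$, for some free letters $y,y'$ and words $m,m'$ in positive letters. This is nonzero, because $ma_y$ is injective and $a_{y'}^*m'$ is surjective. ∎

**Proof of Theorem C.** Let $q\notin I$. Write $q=\sum_\omega q_\omega$ with $q_\omega$ uniform of pattern $\omega$, and choose a pattern $u=u_1\cdots u_n$ with $q_u\notin I$. If $n=0$, then $X=0$ works. Assume $n\ge1$. The required tuple is built from three ingredients.

*A representation that ignores adjoints.* Let $\alpha$ be the left regular representation on the quotient of $\mathbb F\langle z,z^*\rangle$ by $I$ and all words of length greater than $n$. This space is finite-dimensional, and we give it any inner product. We have $\alpha(I)=0$. Since $I$ is homogeneous, $\alpha(q_u)\ne0$. The map $\alpha^\dagger(a)=\alpha(a^*)^*$ is another algebra homomorphism vanishing on $I$.

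*A tuple that removes unwanted words.* Take new free letters $t_1,\dots,t_n$ and their adjoints. Put $t=t_1\cdots t_n$, $\kappa(t_i)=u_i$ and $\kappa(t_i^*)=u_i^*$. Choose $N\ge n+1$ at least as large as the degree of every non-analytic generator of $I$.

Apply Lemma 4 to each unshrinkable word $\tau$ in the new letters that has length at most $N$ and is not a subword of $t$ or $t^*$. The tensor product $T$ of these finitely many evaluations satisfies $t(T)\neq0$, and $\tau(T)=0$ for all such $\tau$.

*A tuple that separates words.* Choose an evaluation $Y$ of the new letters at which all words of length at most $\deg q$ are linearly independent. For example, let $S_\theta$ be truncated left multiplication by the letter $\theta$ on the span of those words, taken as an orthonormal basis, and put $\theta(Y)=S_\theta+S_{\theta^*}^*$. Then $\tau(Y)1$ equals $\tau$ plus shorter words.

Now set $\alpha_{t_i}=\alpha$ and $\alpha_{t_i^*}=\alpha^\dagger$. For $y\in\{z_j,z_j^*\}$, define
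$$y(X)=\sum_{\theta:\ \kappa(\theta)=\kappa(y)}\theta(Y)\otimes\theta(T)\otimes\alpha_\theta(y),$$
where $\theta$ runs over the new letters. This respects adjoints, because $\alpha_\theta(y)^*=\alpha_{\theta^*}(y^*)$.

For a uniform polynomial $a$ of pattern $\omega$, expansion gives
$$a(X)=\sum_{\kappa(\tau)=\omega}\tau(Y)\otimes\tau(T)\otimes a^\tau.\tag{3}$$
Here, for $\tau=\theta_1\cdots\theta_k$, the matrix $a^\tau$ is obtained by applying $\alpha_{\theta_i}$ to the $i$-th letter of each word of $a$. If $\omega$ is unshrinkable, then so is every $\tau$ in the sum.

Let $a$ be a generator of $I$ of degree at most $N$. Only subwords $\tau$ of $t$ or $t^*$ survive in (3). For these, $a^\tau$ equals $\alpha(a)$ or $\alpha^\dagger(a)$, and both are zero. So $a(X)=0$.

An analytic word of length $n+1$ has an unshrinkable pattern, and no word of that length is a subword of $t$ or $t^*$. By (3), it vanishes at $X$. The generators of degree greater than $N$ are analytic and homogeneous, so they vanish too. Hence $I(X)=0$.

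In the expansion of $q(X)$ by (3), the matrices $\tau(Y)$ are linearly independent. The coefficient of $t(Y)$ is $t(T)\otimes\alpha(q_u)\ne0$. Hence $q(X)\ne0$, which proves the Nullstellensatz property.

Finally, $I$ is homogeneous and $q(\varepsilon X)\neq0$ for all small $\varepsilon>0$. So $X$ may be taken to consist of contractions. The direct sum of these tuples over all $q\notin I$ is a bounded ∗-representation with kernel $I$. ∎
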